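\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}

\title{A short proof of an upper bound for the generalized Erd\H os--Rogers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F,H}(n)$ be the largest order of an $F$-free induced subgraph that can be guaranteed in an $n$-vertex $H$-free graph. Gishboliner, Janzer and Sudakov proved that $f_{F,K_r}(n)=O(n^{1/2-\eps_F})$ whenever $r\geq 4$ and $F$ is $K_{r-1}$-free. Their proof relies on the hypergraph container theorem. We give a short, self-contained proof with the same exponent. Apart from a few lines of linear algebra, it uses only a greedy procedure, double counting and the first moment method.
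\end{abstract}

\section{Introduction}

The off-diagonal Ramsey problem asks how large an independent set a $K_r$-free graph on $n$ vertices must have. In 1962, Erd\H os and Rogers \cite{ER} asked the same question with $K_s$-free sets in place of independent sets. More generally, given graphs $F$ and $H$, let $f_{F,H}(n)$ be the minimum, over all $H$-free graphs $G$ on $n$ vertices, of the largest size of a vertex set of $G$ spanning no copy of $F$. Copies need not be induced unless we say so.

Much of the work on this function concerns cliques of similar sizes. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} recently showed that $f_{K_s,K_{s+1}}(n)=\Theta(\sqrt{n\log n})$. For $f_{K_s,K_{s+2}}(n)$ the exponent is smaller than $1/2$, as was shown by Gowers and Janzer \cite{GJ}. The best known exponent, $\frac{2s-3}{4s-5}$, is due to Janzer and Sudakov \cite{JS}, who extended the work of Mattheus and Verstra\"ete \cite{MaV} on the case $s=2$. For cliques of very different sizes, see Brada\v c \cite{B} and Brada\v c, Janzer and Sarkar \cite{BJS}.

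General graphs $F$ were studied by Balogh, Chen and Luo \cite{BCL} and by Mubayi and Verstra\"ete, who raised the following question.

\begin{problem}[Mubayi--Verstra\"ete \cite{MV2}]
Does every triangle-free graph $F$ satisfy $f_{F,K_4}(n)=O(n^{1/2-\eps})$ for some $\eps>0$ depending on $F$?
\end{problem}

Gishboliner, Janzer and Sudakov gave a positive answer and extended it to larger cliques.

\begin{theorem}[Gishboliner--Janzer--Sudakov \cite{GJS}]\label{thm:GJS}
If $r\geq 4$ and $F$ is $K_{r-1}$-free, then $f_{F,K_r}(n)=O(n^{1/2-\eps_F})$ for some $\eps_F>0$.
\end{theorem}

For a graph $F$ on $s\geq 2$ vertices (the case of one vertex is trivial), their precise bound is $O(n^{1/2-1/(8s-10)}(\log n)^3)$, and the copies of $F$ that they find are induced. We give a simpler proof of this precise form, and hence also of the bound in \cite{JS}. The smaller power of the logarithm below is incidental.

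\begin{theorem}\label{thm:main}
Let $r\geq 4$ and let $F$ be a $K_{r-1}$-free graph on $s\geq 2$ vertices. There is a constant $C=C(s)$ such that for all large $n$, some $K_r$-free graph on $n$ vertices has an induced copy of $F$ in every set of at least
$$Cn^{\frac12-\frac{1}{8s-10}}(\log n)^2$$
vertices. In particular, $f_{F,K_r}(n)=O(n^{\frac12-\frac{1}{8s-10}}(\log n)^2)$.
\end{theorem}

The construction is essentially that of \cite{GJS}, which builds on \cite{MaV,JS}. Its vertices are randomly sampled lines of the Hermitian unital, and the lines through each point span a random blow-up of $F$. The difficulty lies in the analysis. In \cite{GJS,JS} the blow-ups are fixed first. A dyadic decomposition and the Chernoff bound show that they behave well on every large vertex set. This gives an $s$-uniform hypergraph of copies of $F$ with controlled codegrees, to which the hypergraph container theorem \cite{BMS,ST} is applied.

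We avoid all of these steps. The blow-ups are chosen last, so that a single union bound deals with them, as in the work of Dudek and R\"odl \cite{DR} (see also \cite{MV1}). What remains is to count the sets of lines with few $s$-fold intersection points. Our main contribution is a direct greedy argument for this count (Lemma~\ref{lem:halving}), which exploits the fact that two lines meet at most once.

The idea of confining a set by revealing a few of its elements goes back to Kleitman and Winston \cite{KW}, and the use of a sequence of degree thresholds is familiar from \cite{BMS,ST}. Closest in spirit is a paper of Nenadov \cite{N}, who used the Kleitman--Winston method in place of hypergraph containers to count subsets of $\FF_q^2$ without collinear triples.

\paragraph{Organization of the paper.} In Subsection~\ref{sec:proof} we describe the construction and reduce Theorem~\ref{thm:main} to a counting lemma, which is proved in Subsection~\ref{sec:count}. Section~\ref{sec:remarks} contains two remarks. All logarithms are to base $2$.

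\section{The upper bound construction}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We start from the affine part of the Hermitian unital. The second property below is due to O'Nan. We include the standard linear-algebraic proof.

\begin{proposition}[\cite{ON}, see also \cite{MaV}]\label{prop:unital}
For every prime $q$, the plane over $\FF_{q^2}$ has a set $Y$ of $q^3$ points and a set $X$ of $q^4-q^3$ lines with the following properties.
\begin{enumerate}
\item Each line of $X$ contains exactly $q+1$ points of $Y$.
\item If four distinct lines pairwise meet in points of $Y$, then three of them are concurrent.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar u=u^q$. On $\FF_{q^2}$, the trace $u+\bar u$ takes each value in $\FF_q$ exactly $q$ times, and the norm $u\bar u$ takes each nonzero value in $\FF_q$ exactly $q+1$ times. Thus $Y=\{(u,v):v+\bar v=u\bar u\}$ has size $q^3$. The point $(u,\alpha u+\beta)$ lies in $Y$ if and only if
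$$(u-\bar\alpha)(\bar u-\alpha)=\alpha\bar\alpha+\beta+\bar\beta.$$
Let $X$ consist of the $q^2(q^2-q)$ lines $v=\alpha u+\beta$ for which the right-hand side is nonzero. Then property 1 holds.

Represent a point $(u,v)$ by any nonzero multiple $a$ of $(u,v,1)$. It lies in $Y$ exactly when $\langle a,a\rangle=0$ for the nondegenerate Hermitian form $\langle a,c\rangle=a_1\bar c_1-a_2\bar c_3-a_3\bar c_2$. Suppose that four lines violate property 2. Three of them form a triangle, whose vertices give a basis $e_1,e_2,e_3$. The fourth is the kernel of a linear form $\phi$ that vanishes at no $e_i$, so we may rescale to get $\phi(e_i)=1$ for all $i$. This line then meets the sides of the triangle in the points $e_i-e_j$. As all six intersection points lie in $Y$, the numbers $g_{ij}=\langle e_i,e_j\rangle$ satisfy $g_{ii}=0$ and $g_{ij}+g_{ji}=0$. Hence $\det(g_{ij})=g_{12}g_{23}g_{31}+g_{21}g_{32}g_{13}=0$, contradicting nondegeneracy.
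\end{proof}

From now on, \emph{points} are elements of $Y$ and \emph{lines} are elements of $X$. Fix $r$, $s$ and $F$ as in Theorem~\ref{thm:main}, with $V(F)=[s]$. Given $V\subset X$, a \emph{labelling} assigns a label $c(x,y)\in[s]$ to each pair consisting of a line $x\in V$ and a point $y$ on $x$. It defines a graph $G$ on $V$, in which distinct lines $x,x'$ are adjacent if they meet in a point $y$ and $c(x,y)c(x',y)\in E(F)$. The proof of the next lemma is taken from \cite{JS,GJS}.

\begin{lemma}\label{lem:free}
For every $V$ and every labelling, $G$ is $K_r$-free.
\end{lemma}

\begin{proof}
Suppose that $r$ lines form a clique. By property 2, three of them pass through some point $y$. The lines of the clique through $y$ have pairwise adjacent labels at $y$, so there are at most $r-2$ of them. Thus two lines $x,x'$ of the clique miss $y$. At most one line through $y$ contains the point $x\cap x'$, so the clique has two lines $z,z'$ through $y$ that miss this point. No three of $x,x',z,z'$ are concurrent, contradicting property 2.
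\end{proof}

Let $q$ be large in terms of $s$, and set
$$b=16s^{s+1}\log q,\qquad k=(q/b)^{\frac1{s-1}},\qquad A=64s,\qquad M=A^sq^2,\qquad t=\left\lceil \frac{8M(\log q)^2}{k}\right\rceil.$$
In particular, $k\geq 4$ and $t\leq M$.

\begin{definition}
A point is \emph{$T$-rich}, for $T\subset X$, if it lies on at least $s$ lines of $T$. The set $T$ is \emph{thin} if each of its lines contains fewer than $b$ points that are $T$-rich.
\end{definition}

Note that subsets of thin sets are thin. Our key lemma involves no labelling and no randomness.

\begin{lemma}\label{lem:count}
There are at most $(6M/t)^t$ thin sets of size $t$.
\end{lemma}

Let us first see how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep each line independently with probability $p=t/(6M)$. By Lemma~\ref{lem:count}, the expected number of surviving thin $t$-sets is at most $1$. Delete a line from each of them. For some outcome, this leaves a set $V$ with no thin $t$-subset and with $|V|\geq p|X|-1\geq tq^2/(7A^s)$. Fix this $V$, and choose all labels independently and uniformly at random.

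Let $T\subset V$ have size $2t$. The lines of $T$ with fewer than $b$ $T$-rich points form a thin set, so there are fewer than $t$ of them. Hence there are at least $bt$ incidences between lines of $T$ and $T$-rich points. At a point $y$ lying on $w\geq s$ lines of $T$, form $\lfloor w/s\rfloor\geq w/(2s)$ disjoint groups of $s$ of these lines. Altogether we obtain at least $bt/(2s)$ groups. A group formed at $y$ receives $s$ different labels at $y$ with probability at least $s^{-s}$, and in that case it induces a copy of $F$. These events are independent, since no pair $(x,y)$ is used twice. So the probability that $G[T]$ has no induced copy of $F$ is at most
$$\exp\left(-\frac{bt}{2s^{s+1}}\right)=e^{-8t\log q}<q^{-8t}.$$
There are at most $q^{8t}$ choices for $T$. Thus, for some labelling, every $2t$ vertices of $G$ contain an induced copy of $F$. By Lemma~\ref{lem:free}, $G$ is $K_r$-free.

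Given a large $n$, take the least prime $q$ with $tq^2/(7A^s)\geq n$, and restrict $G$ to $n$ of its vertices. We have $t=\Theta\big(q^{\frac{2s-3}{s-1}}(\log q)^{\frac{2s-1}{s-1}}\big)$, and $n=\Theta(tq^2)$ by Bertrand's postulate. Eliminating $q$ gives
$$t=\Theta\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{4s-2}{4s-5}}\right).$$
Since $\frac{2s-3}{4s-5}=\frac12-\frac1{8s-10}$ and $\frac{4s-2}{4s-5}\leq 2$, the theorem follows.
\end{proof}

\subsection{The number of thin sets}\label{sec:count}

We show that revealing a few lines of a thin set $T\subset U$ rules out half of $U$.

\begin{lemma}\label{lem:halving}
Let $U\subset X$ with $|U|\geq M$. There is a family of at most $q^{4M/k}$ subsets of $U$, each of size at most $|U|/2$, such that every thin set $T\subset U$ lies in one of them.
\end{lemma}

To motivate the thresholds in the proof, imagine choosing $q^2/k$ lines at random. A typical line would then have about $q/k^j$ points that lie on $j$ chosen lines. We choose lines of $T$ greedily so as to push many lines of $U$ past these thresholds. An unchosen line of $T$ can never reach the last one, because $T$ is thin.

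\begin{proof}
For $0\leq j\leq s-1$, put
$$d_j=\frac{q}{k^j}\qquad\text{and}\qquad \gamma_j=\frac{|U|}{A^{j+1}q^2}.$$
All these numbers are at least $1$, and $d_0=q$ and $d_{s-1}=b$.

Each point has a \emph{level}, which starts at $0$ and can only increase. The \emph{rank} of a line of $U$ is the largest $j\leq s-1$ such that it contains at least $d_j$ points of level at least $j$. (The value $j=0$ always qualifies.) A point of level $j$ is \emph{heavy} if it lies on at least $2\gamma_j$ lines of $U$ of rank exactly $j$, and \emph{light} otherwise. These notions always refer to the current levels. Given a thin set $T\subset U$, repeat the following step for as long as possible.
\begin{quote}
Choose a line $x\in T$, not chosen before, that has some rank $j\leq s-2$ and contains at least $d_j/2$ heavy points of level $j$. Simultaneously raise all heavy points of level $j$ on $x$ to level $j+1$.
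\end{quote}
Let $S$ be the sequence of chosen lines. Knowing $U$ and $S$, we can replay the procedure and recover the final levels without knowing $T$. Note also that a point of level $j$ lies on at least $j$ chosen lines.

\medskip\noindent\emph{Few lines are chosen.} Let $m_j$ be the number of points whose final level is at least $j$. We claim that
\begin{equation}\label{eq:levels}
m_j\leq 2A^jq^2d_j\qquad\text{for }0\leq j\leq s-1.
\end{equation}
For $j=0$ this holds as $m_0=q^3$. Now fix $0\leq j\leq s-2$. Whenever a chosen line $x$ raises a point from level $j$ to level $j+1$, let this point give a token to every line of $U\setminus\{x\}$ through it that had rank $j$ just before the step. The point was heavy, so it gives out at least $2\gamma_j-1\geq\gamma_j$ tokens.

A line of rank $j$ has fewer than $d_{j+1}$ points of level at least $j+1$, and so holds fewer than $d_{j+1}$ tokens. In one step it gains at most one token, since it meets $x$ at most once. Hence no line ever holds more than $d_{j+1}+1\leq 2d_{j+1}$ tokens. Therefore $\gamma_jm_{j+1}\leq 2d_{j+1}|U|$, which is \eqref{eq:levels} for $j+1$.

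A line chosen at rank $j$ raises at least $d_j/2$ points to level $j+1$. So by \eqref{eq:levels},
\begin{equation}\label{eq:short}
|S|\leq\sum_{j=0}^{s-2}\frac{2m_{j+1}}{d_j}\leq\frac{4sA^{s-1}q^2}{k}\leq\frac Mk\leq\frac{|U|}{4}.
\end{equation}

\medskip\noindent\emph{The other lines of $T$ lie in a small set determined by $S$.} Consider the final levels. For $0\leq j\leq s-2$, let $B_j$ be the set of lines of $U$ of rank $j$ that contain at least $d_j/4$ light points of level $j$. Each such point lies on fewer than $2\gamma_j$ lines of $B_j$. Counting incidences and using \eqref{eq:levels}, we get
$$|B_j|\leq\frac{2\gamma_jm_j}{d_j/4}\leq\frac{16|U|}{A}=\frac{|U|}{4s}.$$
Thus the set $R(S)=S\cup B_0\cup\dots\cup B_{s-2}$, which depends only on $U$ and $S$, has size at most $|U|/2$.

To see that $T\subset R(S)$, let $x\in T$ be an unchosen line and let $j$ be its rank. Any point of level $s-1$ on $x$ is $T$-rich, as it lies on $x$ and on $s-1$ chosen lines. Since $T$ is thin, $x$ has fewer than $b=d_{s-1}$ such points, so $j\leq s-2$. Now $x$ has at least $d_j$ points of level at least $j$. Fewer than $d_{j+1}\leq d_j/4$ of them have level above $j$, by the definition of rank. Fewer than $d_j/2$ of them are heavy points of level $j$, because the procedure has stopped. This leaves at least $d_j/4$ light points of level $j$, so $x\in B_j$.

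Finally, by \eqref{eq:short} there are at most $(|X|+1)^{M/k}\leq q^{4M/k}$ possible sequences $S$, so the sets $R(S)$ form the required family.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Start with the family $\{X\}$. In each round, replace every member of size greater than $M$ by the sets given by Lemma~\ref{lem:halving}. Every thin set remains inside some member of the family. As $|X|\leq q^4$ and $M\geq 2q^2$, after $\lfloor 2\log q\rfloor$ rounds all members have size at most $M$, and there are at most $q^{8M(\log q)/k}\leq 2^t$ of them. So the number of thin $t$-sets is at most $2^t\binom Mt\leq(2eM/t)^t\leq(6M/t)^t$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item O'Nan's property and the $K_{r-1}$-freeness of $F$ are used only in Lemma~\ref{lem:free}. The rest of the proof needs only the sizes of $X$ and $Y$, the number of points on a line, and the fact that two lines share at most one point. In particular, one choice of $V$ and of the labelling serves for all graphs $F$ on $s$ vertices.
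\item Our argument does not decide whether the exponent in Theorem~\ref{thm:main} is optimal for $F=K_s$ and $r=s+2$ when $s\geq 3$. Already for $s=3$, the known bounds are $n^{5/12+o(1)}\leq f_{K_3,K_5}(n)\leq n^{3/7+o(1)}$; see the discussion in \cite{BJS}.
\end{itemize}

\end{document}
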